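\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\Fr}{\mathcal{F}_{r}}
\newcommand{\Sinv}{S^{\mathrm{inv}}}
\newcommand{\Sfs}{S^{\mathrm{fs}}}
\newcommand{\fsg}{\mathrm{fsg}}
\newcommand{\dfg}{\mathrm{dfg}}
\newcommand{\tp}{\operatorname{tp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Upside down and backwards, the short way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gannon and Rzepecki determined the Ellis subgroups of the semigroup of invariant types of a definably amenable NIP group. They then compared them, through Simon's retraction, with the Ellis subgroups of the semigroup of finitely satisfiable types. We give short proofs of both of their main theorems. Their argument quotes the Chernikov--Simon solution of the Newelski--Pillay conjecture and the Hrushovski--Pillay--Simon theorem on $\fsg$ groups. We assume neither: in each case, what is needed comes from a brief direct construction of the independence property. The proof also removes the hypothesis on coset representatives in the abelian case.
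\end{abstract}

\maketitle

\section{Introduction}

A definable group $G$ and a small model $M$ give rise to two compact semigroups of global types under the Newelski product. The semigroup $\Sfs_G(\cU,M)$ of types finitely satisfiable in $M$ has been the main object of definable topological dynamics since \cite{New09}. It sits inside the semigroup $\Sinv_G(\cU,M)$ of $M$-invariant types, whose Ellis theory was worked out by Gannon and Rzepecki \cite{GR25}, building on Pillay \cite[Section 2]{Pil13}. This note gives a shorter and more elementary route to their two main theorems. The first is \cite[Theorem 1.1]{GR25}.

\begin{theorem}\label{thm:one}
Let $G$ be a definably amenable group, $\emptyset$-definable in an NIP theory, and let $M$ be a small elementary submodel of the monster model $\cU$. Write $\Fr$ for the set of strong right $f$-generic types over $M$.
\begin{enumerate}
\item The only minimal left ideal of $\Sinv_G(\cU,M)$ is $\Fr$, and it is a two-sided ideal. The Ellis subgroups are exactly the sets $t*\Sinv_G(\cU,M)=t\cdot G(\cU)$ with $t\in\Fr$.
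\item The canonical map to $G(\cU)/G^{00}(\cU)$ is an isomorphism on every Ellis subgroup of $\Sinv_G(\cU,M)$ and on every Ellis subgroup of $\Sfs_G(\cU,M)$. In particular, all of these groups are isomorphic.
\end{enumerate}
See Theorems~\ref{thm:inv} and~\ref{thm:fs}.
\end{theorem}

Simon \cite{Sim15b} constructed a retraction $F_M$ of $\Sinv_G(\cU,M)$ onto $\Sfs_G(\cU,M)$. The second theorem, \cite[Theorem 1.3]{GR25}, gives cases in which $F_M$ or its inverted form $K_M(p):=F_M(p)^{-1}$ identifies Ellis subgroups of the two semigroups.

\begin{theorem}\label{thm:two}
Keep the hypotheses of Theorem~\ref{thm:one}.
\begin{enumerate}
\item If $G$ is $\fsg$, then $\Fr$ is also the only minimal left ideal of $\Sfs_G(\cU,M)$. The two semigroups have the same Ellis subgroups, and $F_M$ is the identity on $\Fr$. (Theorem~\ref{thm:fsg}.)
\item If $G$ is abelian, then each of $F_M$ and $K_M$ restricts to an isomorphism from some invariant Ellis subgroup onto a finitely satisfiable Ellis subgroup. (Theorem~\ref{thm:abelian}.)
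\item Let $t$ be right $\dfg$ over $M$ and put $\hat E=t*\Sinv_G(\cU,M)$. Then $K_M|_{\hat E}$ is a continuous anti-isomorphism onto a finitely satisfiable Ellis subgroup. Both are compact groups in the induced topology, and precomposing with the group inversion of $\hat E$ gives an isomorphism of topological groups. If $G$ is abelian, then $F_M|_{\hat E}$ is an isomorphism of compact topological groups onto a finitely satisfiable Ellis subgroup. (Theorem~\ref{thm:dfg}.)
\end{enumerate}
\end{theorem}

Part (2) is stronger than the original statement, which requires $G(M)$ to meet every coset of $G^{00}(\cU)$.

Most of the difficulty in these theorems lies in two results that \cite{GR25} quotes. The first is the finitely satisfiable half of Theorem~\ref{thm:one}(2), that is, the Newelski--Pillay conjecture. Chernikov and Simon \cite[Section 5]{CS18} proved it by passing to the Shelah expansion, using the preservation theorems of \cite{CPS14}, and establishing a Baire category form of compact domination. Hoffmann and Krupi\'nski \cite{HK26} recently gave two proofs of a generalization to tame flows. Both depend on the deep theorem that the Ellis group of a tame flow is Hausdorff in the $\tau$-topology, and the return to $G/G^{00}$ again uses \cite{CPS14}.

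We keep the plan of Chernikov and Simon, which is to translate a pair of types away from a nowhere dense set of bad cosets, and we shorten both of its steps. Nowhere density follows from a single induction that uses only the boundedness of $G/G^{00}$ (Lemma~\ref{lem:boundary}); the induction is in the style of Rosenthal's construction of independent sequences \cite{Ros74}. The transfer to finitely satisfiable types is one cancellation in a group (Theorem~\ref{thm:fs}). The retraction was already used for transfers of this kind in \cite{CPS14}, but here the language is never expanded by externally definable sets, and no preservation theorem is needed.

The second quoted result is that $f$-generic types in $\fsg$ groups are generic, which is the substance of Theorem~\ref{thm:two}(1). Hrushovski, Pillay and Simon \cite{HPS12} prove it with a generically stable measure and a Vapnik--Chervonenkis type inequality. Like them, we consider a Morley sequence of a generic type. We shatter it directly, without measures, using the substitution familiar from the proof that definable types commute with coheirs \cite[Chapter 2]{Sim15a}.

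The remaining steps condense arguments of \cite{Pil13,GR25}, as indicated where they occur. They no longer need the structure theory of minimal right ideals, formulas for the retract of a Morley product, uniqueness of coheirs of definable types, or Ellis's joint continuity theorem. Apart from textbook properties of $*$ and $G^{00}$, we assume only the definition-level Ellis theory of Fact~\ref{fact:ellis} and the existence of a strong $f$-generic type (Fact~\ref{fact:exist}). Both are also assumed in \cite{GR25}. We do not revisit the examples and semidirect products in Sections 5 and 6 of that paper.

Section 2 fixes notation. Section 3 analyzes the right orbits and the left orbit closures of strong $f$-generic types. Section 4 introduces the retraction, completes the proof of Theorem~\ref{thm:one}, and treats the abelian, $\fsg$ and $\dfg$ cases in turn.

\section{Preliminaries}

The hypotheses of Theorem~\ref{thm:one} are in force throughout. We abbreviate $G(\cU)$, $G^{00}(\cU)$, $\Sinv_G(\cU,M)$ and $\Sfs_G(\cU,M)$ to $G$, $G^{00}$, $\Sinv$ and $\Sfs$. The variables $x,y$ range over $G$, and formulas may have parameters in $\cU$. We write $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$, and $[\varphi]$ is the set of types in $S_G(\cU)$ containing $\varphi$. General background can be found in \cite{Sim15a}.

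\subsection{Ellis theory}

The following is classical; see \cite{Gla76}.

\begin{fact}\label{fact:ellis}
Let $(X,*)$ be a compact Hausdorff semigroup in which each map $-*a$ is continuous. Every left ideal contains a minimal one, and every minimal left ideal $I$ contains an idempotent. For each idempotent $u\in I$, the set $u*I=u*X*u$ is a group with identity $u$.
\end{fact}

The groups $u*I$ are the \textbf{Ellis subgroups} of $X$.

\subsection{Model theoretic dynamics}

The types $g\cdot p$, $p\cdot g$ and $p^{-1}$ are the images of $p$ under the maps $x\mapsto gx$, $x\mapsto xg$ and $x\mapsto x^{-1}$. For $p\in\Sinv$ and $q\in S_G(\cU)$, the \textbf{Newelski product} is given by
\[
\varphi(x,d)\in p*q\iff \varphi(x,d)\in p\cdot b,\qquad\text{where } b\models q|_{Md}.
\]
It makes $\Sinv$ and $\Sfs$ into semigroups as in Fact~\ref{fact:ellis}. We use three routine properties.
\begin{enumerate}
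\item[(P1)] $(p*q)\cdot g=p*(q\cdot g)$ for all $g\in G$.
\item[(P2)] If $p$ is $M$-definable, then $p*-$ is continuous.
\item[(P3)] $G(M)$, viewed as a set of realized types, is dense in $\Sfs$, and $g*q=g\cdot q$ for $g\in G(M)$. Hence $\Sfs*Y\subseteq Y$ whenever $Y\subseteq\Sinv$ is closed and $G(M)\cdot Y\subseteq Y$.
\end{enumerate}

Recall that $G^{00}$ is the smallest type-definable subgroup of bounded index, and that it is normal. The quotient $\Gamma:=G/G^{00}$ is a compact Hausdorff group of small cardinality, and the quotient map $\pi$ sends definable sets to closed sets. As $\pi(a)$ depends only on $\tp(a/M)$, there is an induced continuous map $\hat\pi\colon S_G(\cU)\to\Gamma$. It respects products, translations and inverses. Every type over $M$ has a coheir, so $\hat\pi(\Sfs)=\Gamma$. By (P3), $\pi(G(M))$ is therefore dense in $\Gamma$.

\begin{definition}
A type $p\in S_G(\cU)$ is \textbf{strong right $f$-generic} (respectively \textbf{right $\dfg$}, \textbf{right $\fsg$}) over $M$ if every $p\cdot g$ with $g\in G$ is $M$-invariant (respectively $M$-definable, finitely satisfiable in $M$). The left-handed notions use $g\cdot p$. The group is $\fsg$ if it has a left $\fsg$ type over $M$; the choice of $M$ is immaterial \cite[Remark 4.4]{HPP08}.
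\end{definition}

Inversion of types exchanges the left and right notions. Definable amenability enters only through the next fact; see \cite[Section 5]{HP11} and \cite[Corollary 8.20]{Sim15a}.

\begin{fact}\label{fact:exist}
A definably amenable NIP group has a strong left $f$-generic type over $M$. Equivalently, $\Fr\neq\emptyset$.
\end{fact}

We recall the proof of the following observation from \cite[Proposition 5.6]{HP11}.

\begin{lemma}\label{lem:stab}
If $t\in\Fr$, then $t\cdot g$ depends only on $\pi(g)$. Likewise, if $s$ is strong left $f$-generic, then $g\cdot s$ depends only on $\pi(g)$.
\end{lemma}

\begin{proof}
Since $t$ and $t\cdot a$ are $M$-invariant, $t\cdot a$ depends only on $\tp(a/M)$. So the right stabilizer of $t$ has bounded index and contains $H=\{a^{-1}b:a\equiv_M b\}$. Conversely, if $t\cdot g=t$ and $a\models t|_{Mg}$, then $a\equiv_M ag$, so $g\in H$. The stabilizer is thus the type-definable set $H$, and so it contains $G^{00}$. For $s$, take inverses.
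\end{proof}

\section{Ellis analysis of strong \texorpdfstring{$f$}{f}-generic orbits}

\subsection{Right orbits}

The invariant half of Theorem~\ref{thm:one} is a formal consequence of the identity \eqref{eq:absorb} below, which is \cite[Lemma 3.4]{GR25}; see also \cite[Section 2]{Pil13}. Allowing a subsemigroup costs nothing and will be useful in the $\fsg$ case.

\begin{theorem}\label{thm:inv}
The set $\Fr$ is a two-sided ideal of $\Sinv$. If $X$ is a closed subsemigroup with $\Fr\subseteq X\subseteq\Sinv$, then $\Fr$ is the only minimal left ideal of $X$. The Ellis subgroups of $X$ are the sets $t*X=t\cdot G$ with $t\in\Fr$, and $\hat\pi$ maps each of them isomorphically onto $\Gamma$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stab} and the definition of the product,
\begin{equation}\label{eq:absorb}
t*q=t\cdot g\qquad\text{whenever $t\in\Fr$ and $\hat\pi(q)=\pi(g)$.}
\end{equation}
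Hence $\Fr$ is a right ideal, and by (P1) it is a left ideal. In the notation of \eqref{eq:absorb} we have $t=(t\cdot g^{-1})*q$. So any left ideal of $X$, having some element $q$, contains every $t\in\Fr$.

By Lemma~\ref{lem:stab}, $\hat\pi$ maps $t\cdot G$ bijectively onto $\Gamma$. In particular $\hat\pi(\Fr)=\Gamma$, so \eqref{eq:absorb} gives $t*X=t*\Fr=t\cdot G$. This set is a subsemigroup which $\hat\pi$ maps isomorphically onto $\Gamma$, so it contains an idempotent $u$. The orbits $t\cdot G$ are therefore exactly the sets $u\cdot G=u*\Fr$ with $u\in\Fr$ idempotent.
\end{proof}

\subsection{Left orbit closures}

In this subsection $s$ is a strong left $f$-generic type over $M$, and $Y:=\overline{G\cdot s}\subseteq\Sinv$. Note that $\Sfs*Y\subseteq Y$ by (P3). The next lemma is a version of the Baire-generic compact domination of \cite[Section 5]{CS18}.

\begin{lemma}\label{lem:boundary}
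For every formula $\varphi(x)$, the closed set
\[
B_\varphi:=\hat\pi(Y\cap[\varphi])\cap\hat\pi(Y\cap[\neg\varphi])
\]
has empty interior in $\Gamma$.
\end{lemma}

\begin{proof}
After translating $s$, we may assume $\hat\pi(s)=1$. Suppose that $V\subseteq B_\varphi$ is nonempty and open. For $e\in\{0,1\}$ let $P_e=\{\pi(g):\varphi^e\in g\cdot s\}$. Since $G\cdot s$ is dense in $Y$, we have $B_\varphi\subseteq\overline{P_e}$. So $V\cap P_e$ is dense in $V$.

We choose $a_0,a_1,\dots\in G$ such that for every $n$ and every $\eta\in\{0,1\}^n$, the definable set
\[
D_\eta:=\Big\{g\in G:\ \models\bigwedge_{i<n}\varphi^{\eta(i)}(g a_i)\Big\}
\]
satisfies $\pi(D_\eta)\supseteq V$. For $n=0$ this is trivial. Suppose that $a_0,\dots,a_{n-1}$ are given. As $\Gamma$ is small, there is a small set $A\subseteq G$ with $\pi(A\cap D_\eta)\supseteq V$ for all $\eta\in\{0,1\}^n$. Let $a_n$ realize $s$ over $A$ and the parameters of $\varphi$. For $g\in A$, Lemma~\ref{lem:stab} gives
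\[
\models\varphi^e(g a_n)\iff\varphi^e\in g\cdot s\iff\pi(g)\in P_e.
\]
So the closed set $\pi(D_{\eta e})$ contains $V\cap P_e$, and hence contains $V$.

All the sets $D_\eta$ are nonempty, so $\varphi(yx)$ has the independence property. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:key}
Let $E$ be an Ellis subgroup of $\Sfs$ with identity $u$. Then $\hat\pi(E)=\Gamma$, the map $\hat\pi$ is injective on $u*Y$, and $u*Y=E*s$.
\end{proposition}

\begin{proof}
As $u$ is idempotent, $\hat\pi(u)=1$. So $\hat\pi(E)=\hat\pi(u*\Sfs*u)=\Gamma$.

Let $p,q\in u*Y$ with $\hat\pi(p)=\hat\pi(q)=\gamma$. Given formulas $\varphi_1,\dots,\varphi_n$, the set $\bigcup_iB_{\varphi_i}$ is closed and nowhere dense. Since $\pi(G(M))$ is dense, some $g\in G(M)$ has $\pi(g)\gamma\notin\bigcup_iB_{\varphi_i}$. Then $g\cdot p$ and $g\cdot q$ agree on every $\varphi_i$. By compactness of $\Sfs$ and left continuity, there is $r\in\Sfs$ with $r*p=r*q$. Since $u*p=p$ and $u*q=q$, we get
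\[
(u*r*u)*p=(u*r*u)*q.
\]
Multiplying on the left by the inverse of $u*r*u$ in $E$ gives $p=q$.

Finally, the subset $E*s$ of $u*Y$ already maps onto $\Gamma$. By injectivity it is all of $u*Y$.
\end{proof}

\section{Retraction and inversion}

\subsection{The retraction map}

The construction and its properties are due to Simon \cite[Section 3]{Sim15b}. We recall the argument, so that the reader can see how little it involves.

Take a small $|M|^+$-saturated model $M'\succ M$. Name $M$ by a predicate $\mathbf P$, and let $(N',N)$ be a small $|M'|^+$-saturated elementary extension of the pair $(M',M)$, with $N'\prec\cU$. For $p\in\Sinv$ put $\Sigma_p:=p|_N\cup\{\mathbf P(x)\}$. This is consistent because $N$ is a model.

\begin{fact}\label{fact:retract}
There is a unique $F_M(p)\in\Sfs$ such that $\Sigma_p\vdash F_M(p)|_{M'}$. The map $F_M$ is continuous, is the identity on $\Sfs$, satisfies $F_M(p)|_M=p|_M$, and commutes with $M$-definable maps $G\to G$.
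\end{fact}

\begin{proof}
Let $\theta(x)$ be a formula over $M'$. If $\Sigma_p$ were consistent with both $\theta$ and $\neg\theta$, saturation would give a Morley sequence of $p$ over $M$, inside $N$, on which $\theta$ alternates infinitely often. This contradicts NIP. So $\Sigma_p$ implies a complete type over $M'$. That type is finitely satisfiable in $M$ because $(M',M)\prec(N',N)$, and $F_M(p)$ is its unique $M$-invariant global extension.

The condition $\Sigma_p\vdash\theta$ is open in $p$, which gives continuity. If $p\in\Sfs$, then $p|_{N'}\cup\{\mathbf P(x)\}$ is consistent, so $F_M(p)=p$. Clearly $\Sigma_p\vdash p|_M$. Finally, an $M$-definable map $f$ sends realizations of $\Sigma_p$ to realizations of $\Sigma_{f(p)}$.
\end{proof}

It follows that $\hat\pi\circ F_M=\hat\pi$ and $K_M(p)=F_M(p^{-1})$. Moreover,
\begin{equation}\label{eq:equiv}
F_M(r*p)=r*F_M(p)\qquad\text{for all $r\in\Sfs$ and $p\in\Sinv$,}
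\end{equation}
because the two sides are continuous in $r$ and agree for $r\in G(M)$.

\subsection{The finitely satisfiable Ellis subgroups}

We can now finish the proof of Theorem~\ref{thm:one} by recovering \cite[Theorem 5.7]{CS18}.

\begin{theorem}\label{thm:fs}
The map $\hat\pi$ sends every Ellis subgroup $E$ of $\Sfs$ isomorphically onto $\Gamma$.
\end{theorem}

\begin{proof}
Let $u$ be the identity of $E$, and let $s$ be strong left $f$-generic. By Proposition~\ref{prop:key}, $\hat\pi|_E$ is onto, and if $p,q\in E$ have the same image, then $p*s=q*s$. In that case $p*F_M(s)=q*F_M(s)$ by \eqref{eq:equiv}. So $p*w=q*w$ for the element $w=u*F_M(s)*u$ of the group $E$, and $p=q$.
\end{proof}

As observed in \cite[Lemma 4.11]{GR25}, it now suffices to locate images.

\begin{corollary}\label{cor:image}
Let $\hat E$ and $E$ be Ellis subgroups of $\Sinv$ and $\Sfs$ respectively. If $F_M(\hat E)\subseteq E$, then $F_M|_{\hat E}$ is an isomorphism onto $E$. If $K_M(\hat E)\subseteq E$, then $K_M|_{\hat E}$ is an anti-isomorphism onto $E$.
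\end{corollary}

\begin{proof}
Identify both groups with $\Gamma$ through $\hat\pi$. Then $F_M$ becomes the identity map and $K_M$ becomes $\gamma\mapsto\gamma^{-1}$.
\end{proof}

\subsection{Abelian groups}

By \eqref{eq:equiv}, $F_M(\Fr)$ is a left ideal of $\Sfs$. It therefore contains an Ellis subgroup of $\Sfs$.

\begin{theorem}\label{thm:abelian}
Let $G$ be abelian, and let $E\subseteq F_M(\Fr)$ be an Ellis subgroup of $\Sfs$ with identity $u$. Choose $t_0\in\Fr$ with $F_M(t_0)=u$, and put $t=u*t_0$. Then $t,t^{-1}\in\Fr$, and both
\[
F_M\colon t*\Sinv\to E\qquad\text{and}\qquad K_M\colon t^{-1}*\Sinv\to E
\]
are isomorphisms.
\end{theorem}

\begin{proof}
We have $t\in\Fr$, $u*t=t$ and $F_M(t)=u$. Since $G$ is abelian, $t$ is also strong left $f$-generic, so $t^{-1}\in\Fr$. By (P1) and Proposition~\ref{prop:key} with $s=t$,
\[
t\cdot G=u*(t\cdot G)=u*(G\cdot t)\subseteq E*t.
\]
Now \eqref{eq:equiv} gives $K_M(t^{-1}\cdot G)=F_M(t\cdot G)\subseteq E*u=E$. Apply Corollary~\ref{cor:image}, noting that the groups involved are abelian.
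\end{proof}

\begin{remark}
If $G(M)$ meets every coset of $G^{00}$, then $t_0$ itself may be used in place of $t$, as in \cite[Theorem 4.16]{GR25}. Indeed, in that case $F_M(t_0\cdot G)=u\cdot G(M)$, and $u\cdot g=u*g*u\in E$ for $g\in G(M)$.
\end{remark}

\subsection{Groups with fsg}

\begin{theorem}\label{thm:fsg}
If $G$ is $\fsg$, then $\Fr\subseteq\Sfs$. Consequently $\Fr$ is the only minimal left ideal of $\Sfs$, the semigroups $\Sinv$ and $\Sfs$ have the same Ellis subgroups, and $F_M$ is the identity on $\Fr$.
\end{theorem}

\begin{proof}
The consequences follow from Theorem~\ref{thm:inv} with $X=\Sfs$ and from Fact~\ref{fact:retract}. To prove the inclusion, suppose that $t\in\Fr$ contains a formula $\varphi(x)$, with parameters $d$, that has no solution in $M$. Let $p$ be left $\fsg$ over $M$, translated so that $\hat\pi(p)=1$. No left translate of $p$ contains $\varphi$, so
\begin{equation}\label{eq:omit}
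\neg\varphi(ax)\in p\qquad\text{for all }a\in G.
\end{equation}
Choose $b_i\models p|_{Mdb_{<i}}$ for $i<\omega$. We show that for all disjoint finite $I,J\subseteq\omega$, the formula
\[
\theta(y):=\bigwedge_{i\in I}\varphi(yb_i)\wedge\bigwedge_{i\in J}\neg\varphi(yb_i)
\]
is consistent. This contradicts NIP.

We argue by induction on $|J|$. Each $b_i$ lies in $G^{00}$, so $t\cdot b_i=t$ and $\varphi(yb_i)\in t(y)$. This settles the case $J=\emptyset$. For the inductive step, suppose that $\theta$ is consistent but implies $\varphi(yb_j)$ for some $j\notin I\cup J$. Write $\theta$ as $\theta(y;b',b'')$, where $b'$ lists the relevant $b_i$ with $i<j$ and $b''$ lists those with $i>j$.

Since $p$ is finitely satisfiable in $M$, we can replace the entries of $b''$ by elements of $G(M)$, one at a time starting from the last. We obtain a tuple $m$ from $G(M)$ such that $\theta(y;b',m)$ is still consistent and still implies $\varphi(yb_j)$. As $b_j$ realizes $p$ over $Mdb'$,
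\[
\forall y\,\big(\theta(y;b',m)\to\varphi(yx)\big)\in p.
\]
Any solution $a\in G$ of $\theta(y;b',m)$ then gives $\varphi(ax)\in p$, contrary to \eqref{eq:omit}.
\end{proof}

\subsection{Groups with dfg}

All that we use about a right $\dfg$ type is that its right orbit is closed, an idea taken from \cite[Theorem 4.24]{GR25}.

\begin{theorem}\label{thm:dfg}
Let $t$ be right $\dfg$ over $M$ and put $\hat E=t*\Sinv$. Then $\hat E$ and $K_M(\hat E)$ are Ellis subgroups of $\Sinv$ and $\Sfs$, both are compact topological groups in the induced topology, and $K_M|_{\hat E}$ is an anti-isomorphism and a homeomorphism between them. If $G$ is abelian, then $F_M|_{\hat E}$ is an isomorphism of compact topological groups onto an Ellis subgroup of $\Sfs$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:inv}, $\hat E=t\cdot G$ is an Ellis subgroup, and by (P2) it is compact. So the continuous isomorphism $\hat\pi\colon\hat E\to\Gamma$ is a homeomorphism, and $\hat E$ is a topological group.

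Let $Z=\{p^{-1}:p\in\hat E\}=G\cdot t^{-1}$, so that $F_M(Z)=K_M(\hat E)$. For the abelian statement, take $Z=\hat E=G\cdot t$ instead. In either case $Z$ is compact, is closed under left translation, and is mapped bijectively onto $\Gamma$ by $\hat\pi$. By (P3) and \eqref{eq:equiv}, $L:=F_M(Z)$ is a compact left ideal of $\Sfs$. Since $\hat\pi\circ F_M=\hat\pi$, the continuous homomorphism $\hat\pi\colon L\to\Gamma$ is bijective. So $L$ is a compact topological group. A left ideal that is a group is minimal and is its own Ellis subgroup.

Now apply Corollary~\ref{cor:image}. The resulting maps are continuous bijections between compact Hausdorff spaces, hence homeomorphisms.
\end{proof}

Group inversion is an anti-automorphism and a homeomorphism of $\hat E$. Precomposing $K_M|_{\hat E}$ with it therefore gives an isomorphism of topological groups. This completes the proof of Theorem~\ref{thm:two}.

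\end{document}
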